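\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{df}{\sc Definition}[section]
\newtheorem{pr}[df]{\sc Proposition}
\newtheorem{thm}[df]{\sc Theorem}
\newtheorem{re}[df]{\sc Remark}
\newtheorem{lem}[df]{\sc Lemma}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ot}{\otimes}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Lo}{\Lambda_\bullet}
\newcommand{\Lu}{\Lambda^\bullet}
\newcommand{\dl}{d_\Lambda}
\newcommand{\im}{\operatorname{im}}
\newenvironment{pf}{\noindent{\sc Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{Koszul duality for modules over Lie algebras\\ by means of a Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\noindent\hfil Math. Sub. Class.: Primary 17B55; Secondary 17B20, 55N91
\vskip 10pt

We give a short proof that the invariant and the equivariant cohomology of a
differential module over a reductive Lie algebra are Koszul dual. The Cartan
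complex carries a Laplacian which differs from the Casimir operator by a
nilpotent term. Its kernel is found by summing a finite geometric series, and
this kernel is the Koszul dual of the complex of invariants.

\section{Introduction}

Let a reductive Lie algebra $\g$ act on a complex $M$ by contractions and Lie
derivatives. The invariants $M^\g$ form a module over $\Lo=(\Lambda\g)^\g$, and
the Cartan complex $M_\g=(S\g^*\ot M)^\g$ is a module over $S=(S\g^*)^\g$.
Goresky, Kottwitz and MacPherson \cite{GKM} stated, for actions of compact
groups, that these two modules correspond under Koszul duality. Maszczyk and
Weber \cite{MW} noticed that the comparison map of \cite{GKM} is not a chain map,
and formulated the duality for arbitrary bounded below $M$. Alekseev and
Meinrenken \cite{AM} then observed that the map of \cite{MW} is not
$\Lo$--linear, and gave a complete proof. They solve an inhomogeneous
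Maurer--Cartan equation for the Schouten bracket on $(S\g^*\ot\Lambda\g)^\g$, and
twist by the exponential of the solution. Their paper draws on the Hodge
decomposition of $\Lambda\g$, on gauge equivalence of solutions, and on a
multiplicity theorem of Kostant \cite{Ko}. Other approaches use homological
perturbations (Huebschmann \cite{Hu}), model categories (Yamasaki \cite{Ya}) or,
for spaces, modules up to homotopy (Franz \cite{Fr}).

Our aim is to prove the theorem of \cite{MW} without these tools. We do not look
for a map which commutes with the differentials. We take the kernel of one
null-homotopic operator $\Delta$ on $M_\g$, which is automatically a subcomplex.
The equation $\Delta u=0$ is linear and triangular. Its solutions are
parametrized by $S\ot M^\g$, and it remains only to read off the differential.
The Schouten bracket, the homology of $\g$ and the Maurer--Cartan equation play
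no part in this construction, and Kostant's theorem is not needed.

The closest earlier work is \cite{AM}, and several ingredients come from there.
One is the shape of the comparison map: contraction with an element of
$(S\g^*\ot\Lambda\g)^\g$. Another is the link between primitive elements and the
subalgebra generated by $\dl\g^*$. We need only the easy half of it, and prove it
by Cartan's transgression computation (\cite{Ca}; \cite{GHV}, Chapter VI). As we
recall it, a homotopy like our $\kappa$ also occurs in \cite{AM}, where it is
applied after the twist has been constructed. What we add is that the Laplacian
of the \emph{untwisted} complex produces the twist. Geometric series in a Green
operator were used in equivariant cohomology by Allday and Puppe \cite{Al},
\cite{AP}, for the Laplacian of a Riemannian manifold.

\section{Modules}

Let $\g$ be a reductive Lie algebra over a field $k$ of characteristic $0$. Fix a
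basis $\{\lambda_a\}$ of $\g$ and the dual basis $\{\lambda^a\}$ of $\g^*$. The
generators of $\Lambda\g$, $\Lambda\g^*$ and $S\g^*$ have degrees $-1$, $1$ and
$2$. Operators act on tensor products with the usual sign rule.

As in \cite{MW}, an object of $K(\g)$ is a complex $(M,d)$ with operators
$i_\lambda$ of degree $-1$, linear in $\lambda\in\g$, such that
$$i_\lambda i_\mu=-i_\mu i_\lambda,\qquad [\Ll_\mu,i_\lambda]=i_{[\mu,\lambda]},
\qquad\text{where}\quad \Ll_\mu=di_\mu+i_\mu d.$$
The bounded below objects form $K^+(\g)$. We do not assume that $M$ is semisimple
or of finite dimension. The contractions extend to an action $c\mapsto i_c$ of the
algebra $\Lambda\g$. Put
$$\Lo=(\Lambda\g)^\g,\qquad \Lu=(\Lambda\g^*)^\g,\qquad S=(S\g^*)^\g.$$
The duality concerns the following two complexes.
\begin{itemize}
\item The invariant cohomology is $M^\g$. It is a differential $\Lo$--module,
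that is, $di_c=(-1)^{\deg c}i_cd$ on $M^\g$ for $c\in\Lo$.
\item The equivariant cohomology is the differential $S$--module
$$M_\g=(S\g^*\ot M)^\g,\qquad d_\g=d-X,\qquad X=\sum_a\lambda^a\ot\lambda_a.$$
\end{itemize}
Here and below $S\g^*\ot\Lambda\g$ acts on $S\g^*\ot M$ by multiplication and
contraction. Its invariant elements preserve $M_\g$.

The $\g$--modules $\Lambda\g$, $\Lambda\g^*$, $S\g^*$ and their tensor products
are semisimple. In each of them the projection $w\mapsto w^\natural$ onto the
invariants is defined, and it commutes with equivariant maps. The differential of
$\Lambda\g^*$ is $\dl=\frac12\sum_a\lambda^a\wedge ad^*_{\lambda_a}$. It kills
the invariants, hence
\begin{equation}\label{exact}
(\dl b)^\natural=0\qquad\text{for all }b\in\Lambda\g^*.
\end{equation}

\section{Weil algebra and transgression}

We recall the classical facts which enter the definition of the Koszul functor;
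see \cite{GHV}, Chapters V and VI, or \cite{AM}, \S2.

The Weil algebra $W=S\g^*\ot\Lambda\g^*$ is a differential algebra and an object
of $K(\g)$. Contractions act on the second factor, and
\begin{equation}\label{weil}
d_W(f\ot b)=f\ot\dl b+\sum_a\lambda^af\ot i_{\lambda_a}b
+\sum_a ad^*_{\lambda_a}f\ot\lambda^a\wedge b.
\end{equation}
The restriction $W\to\Lambda\g^*$, which kills $S^{>0}\g^*$, is a map of algebras
and a morphism in $K(\g)$.

The algebras $\Lo$ and $\Lu$ are dual to each other. An element without constant
term in one of them is \emph{primitive} if it is orthogonal to all products of
two such elements of the other. Denote the spaces of primitive elements by
$P_\bullet$ and $P^\bullet$. By the Hopf--Koszul--Samelson theorem they have
homogeneous bases $c_1,\dots,c_r$ and $\xi_1,\dots,\xi_r$, of odd degrees, such
that $\Lo=\Lambda(c_1,\dots,c_r)$, $\Lu=\Lambda(\xi_1,\dots,\xi_r)$, and
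$i_{c_j}$ acts on $\Lu$ as the derivation $\partial_j=\partial/\partial\xi_j$.

The \emph{distinguished transgression} of $\xi_j$ is the element $p_j\in S$
(denoted $\widetilde\xi_j$ in \cite{MW}) for which there is $\omega_j\in W^\g$,
restricting to $\xi_j$, with
\begin{equation}\label{trans}
d_W\omega_j=p_j\ot1,\qquad i_{c_l}\omega_j=\delta_{lj}\quad(l=1,\dots,r).
\end{equation}
By Chevalley's theorem $S=k[p_1,\dots,p_r]$. What we use of these last statements
also comes out of the proof; see Remark \ref{byproduct}.

\section{Primitive elements}

\begin{lem}\label{prim}
Let $B\subset\Lambda\g^*$ be the subalgebra generated by $1$ and $\dl\g^*$. Then
$B^\g=k$ and $(\g^*\wedge B)^\g\subset P^\bullet$.
\end{lem}

\begin{pf}
Elements of $B$ of positive degree are exact, so the first claim follows from
(\ref{exact}). The space $(\g^*\wedge B)^\g$ is spanned by the elements
$(x_0\,\dl x_1\cdots\dl x_n)^\natural$ with $x_i\in\g^*$. This expression is
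symmetric in $x_0,\dots,x_n$: apply (\ref{exact}) to
$b=x_0x_1\,\dl x_2\cdots\dl x_n$. By polarization it is enough to treat
$y=(x(\dl x)^n)^\natural$.

For $x\in\g^*$ write $x$ also for $1\ot x\in W$, and put
$\hat x=x\ot1=d_Wx-\dl x$. The algebra $W$ is free graded commutative on the
$\lambda^a$ and the $d_W\lambda^a$. Let $s$ be the odd derivation with $sx=0$ and
$s(d_Wx)=x$. It is equivariant, and $E=d_Ws+sd_W$ multiplies a monomial in these
generators by its length. So a cocycle $w$ of positive degree equals
$d_WE^{-1}sw$.

Apply this to the cocycle $p=(\hat x^{n+1})^\natural\in S\ot1$. We get
$p=d_W\omega$, where
$$\omega=E^{-1}sp=(n+1)\big(E^{-1}\big(x\,(d_Wx-\dl x)^n\big)\big)^\natural.$$
The term $x(d_Wx)^{n-l}(\dl x)^l$ has length $n+l+1$ and restricts to
$x(\dl x)^n$. Hence $\omega$ restricts to $y$ times the nonzero rational number
$$(n+1)\sum_{l=0}^n\binom nl\frac{(-1)^l}{n+l+1}=(n+1)\int_0^1t^n(1-t)^n\,dt.$$
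Now let $c\in(\Lambda^m\g)^\g$ with $0<m<2n+1$. Then
$d_Wi_c\omega=\pm i_cp=0$. Thus $i_c\omega$ is a cocycle of positive degree, and
so it is exact. Restricting, we see that the invariant element $i_cy$ is exact.
By (\ref{exact}) it vanishes. Therefore $y$ is primitive.
\end{pf}

Fix a nondegenerate invariant symmetric form on $\g$ which is the Killing form on
$[\g,\g]$. Let $\{\bar\lambda_a\}$ be the basis of $\g$ dual to $\{\lambda_a\}$
under this form. Define
$$\gamma:\g\to\Lambda^2\g,\qquad
\gamma(\lambda)=\sum_a\bar\lambda_a\wedge[\lambda_a,\lambda],$$
and let $A\subset\Lambda\g$ be the subalgebra generated by $1$ and $\gamma(\g)$.
The form identifies $\Lambda\g$ with $\Lambda\g^*$, $\gamma$ with $2\dl$, and
$P_\bullet$ with $P^\bullet$. So Lemma \ref{prim} reads
\begin{equation}\label{A}
A^\g=k,\qquad(\g\wedge A)^\g\subset P_\bullet.
\end{equation}

\section{The Laplacian}

Let $C=\sum_a ad^*_{\lambda_a}ad^*_{\bar\lambda_a}$ be the Casimir operator of
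$S\g^*$, and let $\Pi:S\g^*\to S$ be the projection onto the invariants. The
centre of $\g$ acts trivially on $S\g^*$, so $C$ is invertible on every
nontrivial simple summand. Hence there is a unique operator $\Gamma$ with
$$C\Gamma=\Gamma C=1-\Pi,\qquad\Pi\Gamma=\Gamma\Pi=0.$$
The operators $C$, $\Pi$, $\Gamma$ are equivariant. On $S\g^*\ot M$ and on
$S\g^*\ot\Lambda\g$ they will act \emph{through the first factor only}.

Define two operators on $M_\g$ and an element of $(\g^*\ot A)^\g$:
$$\kappa=-\sum_a ad^*_{\lambda_a}\ot i_{\bar\lambda_a},\qquad
\Delta=d_\g\kappa+\kappa d_\g,\qquad
Y=\sum_b\lambda^b\ot\gamma(\lambda_b).$$

\begin{lem}\label{lap}
On $M_\g$ we have $\Delta=C-Y$.
\end{lem}

\begin{pf}
On invariant elements $1\ot\Ll_\lambda=-ad^*_\lambda\ot1$. Therefore
$$d\kappa+\kappa d=-\sum_a ad^*_{\lambda_a}\ot\Ll_{\bar\lambda_a}=C.$$
Contractions anticommute, and the commutator of $ad^*_{\lambda_a}$ with
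multiplication by $\lambda^b$ is multiplication by $ad^*_{\lambda_a}\lambda^b$.
So $X\kappa+\kappa X$ is the action of
$$-\sum_{a,b}ad^*_{\lambda_a}\lambda^b\ot\bar\lambda_a\wedge\lambda_b
=\sum_{a,b}\lambda^b\ot\bar\lambda_a\wedge[\lambda_a,\lambda_b]=Y,$$
where the first equality expresses the invariance of $X$.
\end{pf}

\section{Harmonic elements}

Define
$$F=\sum_{n\ge0}(\Gamma Y)^n(1)=1+\Gamma(Y)+\Gamma(Y\,\Gamma(Y))+\cdots,
\qquad Z=\Pi(XF).$$
The $n$-th term of $F$ lies in $S^n\g^*\ot\Lambda^{2n}\g$. Thus the sum is
finite, and $F$ is an element of degree $0$ in $(S\g^*\ot A)^\g$. By (\ref{A}),
$$Z\in S\ot(\g\wedge A)^\g\subset S\ot P_\bullet.$$
Also by (\ref{A}), $\Pi(YF)=0$, since this element lies in $S\ot A^\g$ and has no
component in $S\ot\Lambda^0\g$. Applying $\Pi$ and $C$ to the identity
$F=1+\Gamma(YF)$, we obtain
\begin{equation}\label{F}
\Pi(F)=1,\qquad C(F)=YF.
\end{equation}

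\begin{pr}\label{harm}
The map $u\mapsto Fu$ is an isomorphism of differential $S$--modules
$$(S\ot M^\g,\ d-Z)\longrightarrow(\ker\Delta,\ d_\g),$$
and the inclusion $\ker\Delta\subset M_\g$ is a quasi-isomorphism.
\end{pr}

\begin{pf}
The operator $\Pi$ projects $M_\g$ onto $S\ot M^\g$. For $u\in S\ot M^\g$ and
$b\in S\g^*\ot\Lambda\g$ we have $\Pi(bu)=\Pi(b)u$ and $C(bu)=C(b)u$. So
(\ref{F}) and Lemma \ref{lap} give
$$\Pi(Fu)=u,\qquad\Delta(Fu)=0.$$
Put $\Hh=F\cdot(S\ot M^\g)$. Then $M_\g=\Hh\oplus\ker\Pi$, and the projection
onto the second summand is $1-F\Pi$. The operator induced by $\Delta$ on
$M_\g/\Hh\simeq\ker\Pi$ is
$$C-(1-F\Pi)Y=C\,\big(1-\Gamma(1-F\Pi)Y\big).$$
It is invertible. Indeed, $C$ is invertible on $\ker\Pi$, while
$\Gamma(1-F\Pi)Y$ is the action of an element of the nilpotent algebra
$\mathrm{End}(S\g^*)\ot\Lambda^{>0}\g$.

Since $\Delta$ kills $\Hh$ and is bijective on $M_\g/\Hh$, we conclude that
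$$\Hh=\ker\Delta,\qquad M_\g=\ker\Delta\oplus\im\Delta,$$
and that $\Delta$ is bijective on $\im\Delta$. Both summands are subcomplexes,
because $\Delta$ commutes with $d_\g$. Being null-homotopic, $\Delta$ acts by
zero on $H^*(M_\g)$. It acts invertibly on the summand $H^*(\im\Delta)$, so this
summand vanishes.

Finally, $d_\g(Fu)$ lies in $\Hh$, where $F\Pi$ is the identity. As $\Pi$
commutes with $d$, we get
$$d_\g(Fu)=F\,\Pi\big(d(Fu)-XFu\big)=F(du-Zu).$$
\end{pf}

The element $Z$ does not depend on $M$. We can therefore compute it on one
convenient module.

\begin{pr}\label{Z}
$Z=\sum_jp_j\ot c_j$.
\end{pr}

\begin{pf}
We know that $Z=\sum_jz_j\ot c_j$ for some $z_j\in S$. Take $M=W$ and
$u=1\ot\omega_j$. By (\ref{trans}),
$$du-Zu=1\ot(p_j\ot1)-z_j\ot(1\ot1).$$
This element is killed by all contractions, so it is fixed by $F$. By Proposition
\ref{harm} it equals $d_\g(Fu)$. Consider the map
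$$\epsilon:S\g^*\ot W\to S\g^*,\qquad\epsilon(f\ot f'\ot b)=b_0ff',$$
where $b_0\in k$ is the constant term of $b\in\Lambda\g^*$. Only the middle term
of (\ref{weil}) contributes to $\epsilon\circ(1\ot d_W)$, and its contribution is
$\epsilon\circ X$. Thus $\epsilon\circ d_\g=0$, and
$p_j-z_j=\epsilon(d_\g(Fu))=0$.
\end{pf}

\begin{re}\label{byproduct}\rm
Take $M=\Lambda\g^*$ instead. Then $M_\g=W^\g$. On invariants the last term of
(\ref{weil}) is $-2(1\ot\dl)$, so $d_\g=-d_W$. Proposition \ref{harm} now shows
that $\omega_j=F(1\ot\xi_j)$ satisfies (\ref{trans}) with $p_j=z_j$ (compare
\cite{AM}, \S3). So the distinguished transgression exists, and by Proposition
\ref{Z} it is unique. Proposition \ref{harm} also shows that the Koszul complex
$(\Lu\ot S,\sum_j\partial_j\ot p_j)$ has the same cohomology as $W^\g$. This
cohomology is $k$, by the equivariant homotopy $E^{-1}s$ of Lemma \ref{prim}. It
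is the only consequence of Chevalley's theorem needed below.
\end{re}

\section{Example -- $\mathbf{su}_2$}

Let $[\lambda_1,\lambda_2]=\lambda_3$ and cyclically. Then
$\bar\lambda_a=-\frac12\lambda_a$, $\gamma(\lambda_1)=\lambda_2\wedge\lambda_3$,
and $C=1$ on $\g^*$. Hence
$$F=1+Y=1+(\lambda^1\ot\lambda_2\wedge\lambda_3+\mathrm{cycl.}),$$
$$Z=XY=\big((\lambda^1)^2+(\lambda^2)^2+(\lambda^3)^2\big)\ot
\lambda_1\wedge\lambda_2\wedge\lambda_3.$$
For $m\in M^\g$ we have
$di_{\lambda_2}i_{\lambda_3}m=i_{\lambda_1}m+i_{\lambda_2}i_{\lambda_3}dm$, that
is, $d(Ym)=Xm+Ydm$. Since $YZ=0$, this confirms directly that
$d_\g(Fm)=F(dm-Zm)$.

\section{Koszul duality}

For a differential $S$--module $V$, the Koszul functor of \cite{GKM}, \cite{MW}
is
$$h(V)=\Lu\ot V,\qquad d_h=\sum_j\partial_j\ot p_j+1\ot d,$$
with $c_j\in\Lo$ acting by $\partial_j\ot1$. It preserves quasi-isomorphisms,
because the filtration of $h(V)$ by the degree in $\Lu$ is finite and its
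quotients are sums of shifted copies of $V$.

\begin{thm}[Koszul duality]\label{dual}
Let $\g$ be a reductive Lie algebra over a field of characteristic zero. For
every object $M$ of $K(\g)$ there is a natural quasi-isomorphism of differential
$\Lo$--modules
$$\Psi:M^\g\longrightarrow h(M_\g).$$
In particular, if $M$ is in $K^+(\g)$, then $h(M_\g)\simeq M^\g$ in the derived
category $D^+(\Lo)$.
\end{thm}

\begin{pf}
Let $V=(S\ot M^\g,\ d-\sum_jp_j\ot i_{c_j})$. By Propositions \ref{harm} and
\ref{Z}, $F:V\to M_\g$ is a quasi-isomorphism of $S$--modules. Hence
$h(F):h(V)\to h(M_\g)$ is a quasi-isomorphism of $\Lo$--modules.

It remains to compare $M^\g$ with $h(V)$. This is the standard step of Koszul
duality, and we carry it out by a twist of Mathai--Quillen type \cite{MQ}. On
$h(V)=\Lu\ot S\ot M^\g$ write $\xi_j$ for left multiplication by $\xi_j$, and
$\iota_j$ for $i_{c_j}$ acting on the last factor. Then
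$$d_h=\sum_jp_j(\partial_j-\iota_j)+d.$$
The odd operators $\xi_j$, $\partial_j$, $\iota_j$, $d$ all anticommute, except
that $\partial_j\xi_j+\xi_j\partial_j=1$. So the automorphism
$T=\exp(\sum_j\xi_j\iota_j)$, which has degree $0$, commutes with $d$, $p_j$,
$\iota_j$, and satisfies
$$\partial_jT=T(\partial_j+\iota_j),\qquad
d_hT=T\Big(\sum_jp_j\partial_j+d\Big).$$
By the second identity, $T$ identifies the tensor product of the Koszul complex
$(\Lu\ot S,\sum_jp_j\partial_j)$ and $M^\g$ with $h(V)$. The Koszul complex has
cohomology $k$, spanned by $1\ot1$. Thus $m\mapsto T(1\ot1\ot m)$ is a
quasi-isomorphism $M^\g\to h(V)$. It is $\Lo$--linear by the first identity:
$$\partial_jT(1\ot1\ot m)=T(1\ot1\ot i_{c_j}m).$$
Composing it with $h(F)$, we obtain the required map
$$\Psi(m)=(1\ot F)\,\exp\Big(\sum_j\xi_j\iota_j\Big)(1\ot1\ot m).$$
It is natural, since $F$ does not depend on $M$.
\end{pf}

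\begin{re}\rm
The complex $V$ is the small Cartan model of \cite{GKM}. For the differential
forms on a manifold with an action of a compact connected group, Propositions
\ref{harm} and \ref{Z} say that the small model consists of the equivariant forms
killed by $\Delta$. This Laplacian is linear over the invariant functions and
needs no metric on the manifold. For a torus $\Delta=0$ and $F=1$, and the two
models coincide.
\end{re}

\end{document}
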